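\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\psim}{\stackrel{p}{\sim}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}

\title[Depth-Preserving Wilf Equivalences in Rooted Labeled Forests]{A Classification of Depth-Preserving Wilf Equivalences in Rooted Labeled Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}


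\begin{document}

\begin{abstract}
We classify classical patterns of every length up to forest-structure-Wilf equivalence, showing that complementation and the bijection of Garg and Peng account for all such equivalences. The classification needs only a much weaker hypothesis, namely that the forests avoiding the two patterns are equinumerous when the number of vertices at each depth is prescribed. It follows that the patterns of length $k\ge3$ form exactly $k!/2-(k-2)!$ classes. The main step uses randomly labeled Poisson forests to show that this equivalence survives the deletion of the first entry of each pattern. We also show that the implication from forest-Wilf equivalence to Wilf equivalence, conjectured by Garg and Peng, fails for sets of patterns. In fact, forest-Wilf equivalent finite sets can have different Stanley-Wilf limits.
\end{abstract}

\maketitle

\section{Introduction}
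\label{intro}

A permutation \emph{avoids} a pattern $\pi=\pi(1)\cdots\pi(k)$ if none of its subsequences is ordered in the same way as $\pi$. Two patterns, or two sets of patterns, are \emph{Wilf equivalent} if they are avoided by equally many permutations of $[n]=\{1,\ldots,n\}$ for every $n$. Wilf asked in the 1980s which patterns are equivalent in this sense. Infinite families of equivalences were found by Stankova and West \cite{SW} and by Backelin, West, and Xin \cite{BWX}, but no complete answer is known. We refer to \cite{V} for a recent account.

This paper concerns the corresponding problem for unordered rooted forests with vertices labeled by $[n]$. Following Anders and Archer \cite{AA}, such a forest avoids $\pi$ if the labels along every path starting from a root avoid $\pi$. Two sets of patterns are \emph{forest-Wilf equivalent} if they are avoided by equally many forests on $[n]$ for every $n$. Garg and Peng \cite{GP} call the sets \emph{forest-structure-Wilf equivalent} if the counts agree separately on each unlabeled forest.

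Reversing the order of the labels shows that $\pi$ is equivalent in both senses to its \emph{complement} $\overline\pi$, given by $\overline\pi(i)=k+1-\pi(i)$. The first nontrivial equivalence, between $123$ and $132$, was obtained in \cite{AA} from a version of the Simion-Schmidt bijection \cite{SS}, and it also follows from work of Hopkins and Weiler on posets \cite{HW}. Garg and Peng extended it to all lengths. As in \cite{R}, the \emph{twist} $\widetilde\pi$ is the pattern $\pi$ with its last two entries exchanged.

\begin{thm}[{\cite[Theorem 1.2]{GP}}]
\label{gptwist}
If $\pi$ has length $k\ge3$ and ends with $k-1,k$, then $\pi$ and $\widetilde\pi$ are forest-structure-Wilf equivalent.
\end{thm}

Ren \cite{R} found further equivalences between pairs of patterns, again through bijections that fix the underlying forest. He also reports a computation of Garg and Peng showing that complementation and Theorem \ref{gptwist} give all forest-Wilf equivalences between single patterns of length at most $5$. To our knowledge, no converse to Theorem \ref{gptwist} was known for longer patterns.

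Our main result is such a converse for all lengths. It uses far less than the shape of the forest. Define the \emph{profile} of a forest to be the sequence that counts its vertices of each depth, and call two patterns \emph{profile equivalent} if they are avoided by equally many forests of each profile. This relation is \emph{a priori} weaker than forest-structure-Wilf equivalence, since it is witnessed by any bijection that keeps vertices at their depths, however it reattaches them. Say that a pattern is \emph{twistable} if its last two entries are its two largest or its two smallest entries, in either order.

\begin{thm}
\label{main}
For patterns $\pi$ and $\pi'$, the following are equivalent:
\begin{enumerate}
    \item[(i)] $\pi$ and $\pi'$ are forest-structure-Wilf equivalent;
    \item[(ii)] $\pi$ and $\pi'$ are profile equivalent;
    \item[(iii)] $\pi'$ is $\pi$ or its complement, or $\pi$ is twistable and $\pi'$ is $\widetilde\pi$ or its complement.
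\end{enumerate}
\end{thm}

\begin{cor}
\label{count}
For $k\ge3$, the patterns of length $k$ form exactly $k!/2-(k-2)!$ forest-structure-Wilf equivalence classes. Of these, $(k-2)!$ have four elements and the others have two.
\end{cor}

In particular, the equivalences of \cite{SW} and \cite{BWX} have no depth-preserving extension to forests outside of the cases in (iii). The closest earlier result is Ren's theorem that super-strong equivalences between \emph{consecutive} patterns in forests are trivial \cite[Section 4.3]{R}. There, both the forest and the location of every instance are prescribed, so that one can count linear extensions of an explicit poset. Here, we know only the profile and the absence of instances, and instances of a classical pattern can overlap in many more ways. We therefore argue by induction on the length of the pattern. The induction rests on the following property, which can be proved without knowing anything about the overlaps.

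\begin{thm}
\label{tailthm}
If two patterns of length $k\ge3$ are profile equivalent, then so are the patterns formed by their last $k-1$ entries.
\end{thm}

The idea is that a long monotone path whose labels are spread evenly can supply the first entry of an instance, but not the first two. Below such a path, the forest must essentially avoid the shortened pattern. We show that these paths are asymptotically extremal for a generating function in which one depth has negative weight. Its extreme values can be recovered from moments, and the moments are determined by the profile counts.

We next turn to equivalences that do not preserve depths. Since paths are determined by their profiles, profile equivalence implies Wilf equivalence. Garg and Peng proposed that forest-Wilf equivalence alone is enough.

\begin{conj}[{\cite[Conjecture 7.3]{GP}, as reported in \cite[Section 1]{R}}]
\label{gpconj}
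Forest-Wilf equivalence implies Wilf equivalence.
\end{conj}

The consecutive analogue of this statement is false \cite{GP,R}. We show that for sets of classical patterns it is false as well, even at the level of exponential growth. Recall that the \emph{Stanley-Wilf limit} of a set of patterns is $\lim_{n\to\infty}a_n^{1/n}$, where $a_n$ counts the permutations of $[n]$ that avoid the set.

\begin{thm}
\label{counter}
The sets
\[S=\{123,213,1432,2431,3412,4312,4321\},\qquad S'=\{213,321,1234,1423,2341,3412,4123\}\]
are forest-Wilf equivalent but not Wilf equivalent.
\end{thm}

\begin{thm}
\label{growth}
There are two forest-Wilf equivalent sets of patterns of length at most $5$ whose Stanley-Wilf limits exist and are different.
\end{thm}

We do not settle Conjecture \ref{gpconj} for single patterns. We expect that forest-Wilf equivalent single patterns are always profile equivalent. This would prove that case of the conjecture and make Theorem \ref{main} a classification of unrefined forest-Wilf equivalence. By Theorem \ref{counter}, a proof would have to use the fact that the sets being avoided are singletons.

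Section \ref{def} fixes our terminology. In Section \ref{clas}, we set up the probabilistic model and prove Theorem \ref{tailthm}, followed by Theorem \ref{main} and Corollary \ref{count}. Theorems \ref{counter} and \ref{growth} are proved in Section \ref{nowilf}.

\section{Definitions and Notations}
\label{def}

All forests in this paper are finite, rooted, and unordered, and all pattern avoidance is classical. A \emph{forest on $[n]$} has $n$ vertices, labeled bijectively by $[n]$. The \emph{root path} of a vertex $v$ runs from the root of its component to $v$. The \emph{depth} of $v$ is the number of vertices on this path, so roots have depth $1$, and the \emph{word} of $v$ is the sequence of labels along it.

\begin{defn}
For a sequence $z$ of real numbers and a pattern $\pi$, we write $z\approx\pi$ if the entries of $z$ are distinct and in the same relative order as those of $\pi$. An \emph{instance} of $\pi$ in a sequence is a subsequence $z$ with $z\approx\pi$. A sequence \emph{contains} $\pi$ if it has an instance of $\pi$, and it \emph{avoids} a set $S$ if it contains no pattern in $S$. A labeled forest avoids $S$ if the word of every vertex does.
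\end{defn}

We identify a pattern with the corresponding singleton set. Let $f_n(S)$ and $t_n(S)$ be the numbers of forests and trees on $[n]$ that avoid $S$.

\begin{defn}
The \emph{profile} of a forest is $(n_1,n_2,\ldots)$, where $n_i$ is the number of vertices of depth $i$. Two sets $S$ and $S'$ of patterns are
\begin{itemize}
    \item \emph{forest-Wilf equivalent} if $f_n(S)=f_n(S')$ for all $n$;
    \item \emph{profile equivalent}, written $S\psim S'$, if for every $n$ and every profile, equally many forests on $[n]$ with that profile avoid $S$ and $S'$;
    \item \emph{forest-structure-Wilf equivalent} if every unlabeled forest has equally many labelings that avoid $S$ and $S'$.
\end{itemize}
\end{defn}

Each relation in this list implies the one before it. For the last implication, note that each forest on $[n]$ with underlying unlabeled forest $\Gamma$ comes from exactly $|\Aut\Gamma|$ labelings of $\Gamma$. Profile equivalent patterns have the same length, as one sees by counting paths whose length is that of the shorter pattern.

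\begin{defn}
The \emph{tail} of a pattern $\pi$ of length $k\ge2$ is the pattern $\tau$ of length $k-1$ with $\pi(2)\cdots\pi(k)\approx\tau$.
\end{defn}

A pattern is determined by its first entry and its tail, and the tail of $\overline\pi$ is $\overline\tau$. Complementing and twisting are commuting involutions that preserve twistability, so condition (iii) of Theorem \ref{main} is an equivalence relation.

\begin{exmp}
The pattern $21345$ is twistable, and its class under condition (iii) is $\{21345,21354,45321,45312\}$. The pattern $52134$ is not twistable although its tail $2134$ is, and its class is $\{52134,14532\}$.
\end{exmp}

\section{Depth-Preserving Wilf Equivalences in Forests}
\label{clas}

The goal of this section is to prove Theorem \ref{main}. Subsection \ref{model} translates profile equivalence into an equality of probability distributions, and Subsection \ref{tail} uses this to prove Theorem \ref{tailthm}. By induction, it then remains to compare patterns whose tails are equal or differ by a twist. In Subsection \ref{first} we do so when the first entry is neither the smallest nor the largest, and in Subsection \ref{largest} we treat the remaining cases. The induction is carried out in Subsection \ref{finish}.

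\subsection{Languages and random forests}
\label{model}
\hspace*{\fill} \\
It is convenient to draw labels from an interval, as is done for consecutive patterns in \cite{EKP}. A \emph{word} is a finite, possibly empty, sequence of numbers in $(0,1)$. A \emph{random word} has independent uniformly distributed entries. We ignore ties between random entries, since they have probability $0$.

\begin{defn}
A \emph{language} is a set $\cL$ of words that is closed under taking subsequences and whose words of each length form a Borel set. For a word $w$, the \emph{residual} of $\cL$ at $w$ is the language $\cL_w=\{z:wz\in\cL\}$. We write $e_n(\cL)$ for the probability that a random word of length $n$ is not in $\cL$.
\end{defn}

The residual $\cL_w$ is empty exactly when $w\notin\cL$. Our main example is the language $\Av(S)$ of words avoiding $S$. Its residual at $w$ describes what may appear below a vertex whose word is $w$.

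Let $\cL$ be a nonempty language. For an unlabeled forest $\Gamma$, let $P_\cL(\Gamma)$ be the probability that the word of every vertex lies in $\cL$ when the vertices receive independent uniform labels from $(0,1)$. For $h\ge0$, define
\[F_\cL(x_1,\ldots,x_h)=\sum_\Gamma\frac{P_\cL(\Gamma)}{|\Aut\Gamma|}\,x_1^{n_1}\cdots x_h^{n_h},\]
where $\Gamma$ ranges over the unlabeled forests with no vertex of depth greater than $h$, including the empty forest, and $(n_1,\ldots,n_h)$ is the profile of $\Gamma$. For the empty language we set $F_\cL=0$. By the exponential formula and by conditioning on the label of a root, every nonempty $\cL$ satisfies
\begin{equation}
\label{Frec}
F_\cL(x_1,\ldots,x_h)=\exp\left(x_1\int_0^1F_{\cL_y}(x_2,\ldots,x_h)\,dy\right)
\end{equation}
for $h\ge1$, while $F_\cL=1$ for $h=0$. All of these series are dominated coefficientwise by the series $\exp(x_1\exp(x_2\cdots\exp(x_h)\cdots))$ for the language of all words. They are therefore entire, and they converge on bounded sets uniformly in $\cL$. This justifies taking expectations term by term below.

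The coefficient of $x_1^{n_1}\cdots x_h^{n_h}$ in $F_{\Av(S)}$ is $1/n!$ times the number of forests on $[n]$ with profile $(n_1,\ldots,n_h)$ that avoid $S$, where $n=n_1+\cdots+n_h$. We thus write $\cL\psim\cL'$ if $F_\cL=F_{\cL'}$ for all $h$, so that $S\psim S'$ if and only if $\Av(S)\psim\Av(S')$.

We will mostly use the normalized functions
\[Q_\cL(\lambda_1,\ldots,\lambda_h)=e^{-\lambda_1}F_\cL(\lambda_1e^{-\lambda_2},\ldots,\lambda_{h-1}e^{-\lambda_h},\lambda_h),\qquad D_\cL=1-Q_\cL,\]
with $Q_\cL=F_\cL$ when $h=0$. The substitution is a bijection of $\mathbb R^h$, so $\cL\psim\cL'$ if and only if $Q_\cL=Q_{\cL'}$ for all $h$. For nonempty $\cL$, equation \eqref{Frec} becomes
\begin{equation}
\label{Qrec}
Q_\cL(\lambda_1,\ldots,\lambda_h)=\exp\left(-\lambda_1\int_0^1D_{\cL_y}(\lambda_2,\ldots,\lambda_h)\,dy\right).
\end{equation}

For positive $\lambda_1,\ldots,\lambda_h$, consider the random \emph{Poisson forest} in which the number of roots is Poisson with mean $\lambda_1$, each vertex of depth $i<h$ independently has a Poisson number of children with mean $\lambda_{i+1}$, vertices of depth $h$ have no children, and the labels are independent and uniform. Let $Z$ be the number of vertices whose word is not in the nonempty language $\cL$. By Poisson thinning, $\Prob(Z=0)$ obeys the recursion \eqref{Qrec}, so $D_\cL=\Prob(Z\ge1)$. The Bonferroni inequalities then give
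\begin{equation}
\label{bonf}
0\le D_\cL-\E Z+\E\binom Z2\le\E\binom Z3.
\end{equation}

The next lemma is the source of all of our invariants. It relies on the same moment principle by which homomorphism counts from trees determine the iterated degree sequence of a graph \cite{D}.

\begin{lem}
\label{law}
Suppose that $\cL\psim\cL'$, and let $W$ be a random word of length $m$. Then for every $h\ge1$ and $\lambda\in\mathbb R^h$, the random variables $Q_{\cL_W}(\lambda)$ and $Q_{\cL'_W}(\lambda)$ have the same distribution.
\end{lem}

\begin{proof}
Applying \eqref{Frec} $m$ times shows that the coefficient of $u_1\cdots u_m$ in $F_\cL(u_1,\ldots,u_m,x_1,\ldots,x_h)$ is $\E F_{\cL_W}(x_1,\ldots,x_h)$. This expectation is therefore the same for $\cL$ and $\cL'$. By \eqref{Frec} again, for every integer $N\ge1$ we have
\[F_{\cL_W}(Nx_1,x_2,\ldots,x_h)=F_{\cL_W}(x_1,x_2,\ldots,x_h)^N,\]
and this holds trivially if $\cL_W$ is empty. Hence for each $x\in\mathbb R^h$, the bounded random variables $F_{\cL_W}(x)$ and $F_{\cL'_W}(x)$ have the same moments, and so the same distribution. The lemma follows from the definition of $Q$.
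\end{proof}

We also record two ways of extracting the numbers $e_n(\cL)$ from $D_\cL$.

\begin{lem}
\label{extract}
Let $\cL$ be a language, and write $e_n=e_n(\cL)$.
\begin{enumerate}
    \item[(i)] Let $h\ge2$. As $\epsilon\to0^+$, the quantity $D_\cL(1,\ldots,1,\epsilon)/\epsilon$, with $h$ arguments, tends to $e_h$ if $e_{h-1}=0$ and to $\infty$ otherwise.
    \item[(ii)] Suppose that $\cL$ contains every word of length $1$. For $3\le n\le h$ and $N\ge1$, the coefficient of $(\lambda_1\lambda_2)^N\lambda_3\cdots\lambda_n$ in $D_\cL(\lambda_1,\ldots,\lambda_h)^N$ is $Ne_2^{N-1}(e_n-e_{n-1})$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) is clear for the empty language, so assume that $\cL$ is nonempty. If $e_{h-1}>0$, then with a positive probability that does not depend on $\epsilon$, some vertex of depth $h-1$ in the Poisson forest has its word outside of $\cL$. If $e_{h-1}=0$, then almost surely $Z$ counts only vertices of depth $h$. In that case $\E Z=\epsilon e_h$, while $\E\binom Z2$ and $\E\binom Z3$ are $O(\epsilon^2)$, and we apply \eqref{bonf}.

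For part (ii), we first claim that for any nonempty language $\cL$ and $1\le n\le h$, the series $D_\cL$ has no constant term, each of its monomials involving $\lambda_n$ is divisible by $\lambda_1\cdots\lambda_n$, and the coefficient of $\lambda_1\cdots\lambda_n$ is $e_n-e_{n-1}$. This follows from \eqref{Qrec} by induction on $h$. Indeed, $D_\cL$ is a power series without constant term in $\lambda_1\int_0^1D_{\cL_y}\,dy$, with linear coefficient $1$. Moreover, $D_{\cL_y}=1$ when $y\notin\cL$, and $e_n(\cL)=\int_0^1e_{n-1}(\cL_y)\,dy$.

If $\cL$ contains every word of length $1$, then no $D_{\cL_y}$ has a constant term, so every monomial of $D_\cL$ is divisible by $\lambda_1\lambda_2$. A product of $N$ such monomials equals $(\lambda_1\lambda_2)^N\lambda_3\cdots\lambda_n$ only if one of them is $\lambda_1\cdots\lambda_n$ and the others are $\lambda_1\lambda_2$. As $e_1=0$, this gives the stated coefficient.
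\end{proof}

\subsection{Deleting the first entry}
\label{tail}
\hspace*{\fill} \\
To prove Theorem \ref{tailthm}, we need to compare $Q$ for two languages when some of the parameters are negative. Given nonempty languages $\cN$ and $\cM$ and a random word $z_1\cdots z_n$, let
\begin{align*}
\alpha_n&=\Prob(z_1\cdots z_{n-1}\in\cN\cap\cM\text{ and }z_1\cdots z_n\in\cN\setminus\cM),\\
\beta_n&=\Prob(z_1\cdots z_{n-1}\in\cN\cap\cM\text{ and }z_1\cdots z_n\in\cM\setminus\cN).
\end{align*}
These measure the two ways in which the languages can first disagree at step $n$. Throughout this subsection, we write $\Lambda_n=\lambda_1\cdots\lambda_n$ and $C=2^{h+1}$.

\begin{lem}
\label{compare}
If $\lambda\in[-\frac12,\frac12]^h$, then there are numbers $a_n,b_n\in[C^{-1},C]$ such that
\[Q_\cN(\lambda)-Q_\cM(\lambda)=\sum_{n=1}^h\Lambda_n(a_n\alpha_n-b_n\beta_n).\]
\end{lem}

\begin{proof}
By induction on $h$, we have $Q_\cL(\lambda)\in[\frac12,2]$ for every nonempty $\cL$. Indeed, the inductive hypothesis gives $|D_{\cL_y}|\le1$ for all $y$, so the exponent in \eqref{Qrec} lies in $[-\frac12,\frac12]$. The difference quotients of the exponential function on this interval lie in $[\frac12,2]$, so
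\[Q_\cN(\lambda)-Q_\cM(\lambda)=c\lambda_1\int_0^1\left(Q_{\cN_y}-Q_{\cM_y}\right)(\lambda_2,\ldots,\lambda_h)\,dy\]
with $c\in[\frac12,2]$. The integrand lies in $[\frac12,2]$ for $y\in\cN\setminus\cM$, lies in $[-2,-\frac12]$ for $y\in\cM\setminus\cN$, and vanishes if $y$ is in neither language. For $y\in\cN\cap\cM$, we apply the same identity to $\cN_y$ and $\cM_y$, and we continue in this way. A word that is still in both languages after $h$ steps contributes $1-1=0$. A word counted by $\alpha_n$ contributes $\Lambda_n$ times a product of $n+1$ numbers in $[\frac12,2]$, and a word counted by $\beta_n$ contributes $-\Lambda_n$ times such a product. Integrating over these words proves the lemma.
\end{proof}

We can now express the generating function of the tail as an extreme value.

\begin{prop}
\label{extremal}
Let $\pi$ be a pattern with tail $\tau$ of length $r\ge2$. Let $h\ge r$ and $\eta=1/(hC^3)$, and suppose that $\lambda\in(-\eta,\eta)^h$ satisfies $\lambda_1,\ldots,\lambda_{r-1}>0>\lambda_r$. Then
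\[Q_{\Av(\tau)}(\lambda)=\sup_{m\ge1}\ \operatorname*{ess\,sup}_{w\in(0,1)^m}Q_{\Av(\pi)_w}(\lambda).\]
\end{prop}

\begin{proof}
Let $\cM=\Av(\tau)$ and $\cN=\Av(\pi)_w$. We first show that $Q_\cN(\lambda)\le Q_\cM(\lambda)$ for every word $w$. This is clear if $\cN$ is empty, so we may assume that Lemma \ref{compare} applies.

Since $\cM$ contains all words of length less than $r$, we have $\alpha_n=0$ for $n<r$, and $\alpha_r$ is the probability that a random word $z$ of length $r$ satisfies $z\in\cN$ and $z\approx\tau$. Every word in $\cN\setminus\cM$ has a subsequence with these two properties. A union bound gives
\begin{equation}
\label{alphabound}
\alpha_n\le\binom nr\alpha_r\le C\alpha_r\qquad(r\le n\le h).
\end{equation}
As $\Lambda_r<0$ and $|\Lambda_n|\le\eta|\Lambda_r|$ for $n>r$, we obtain
\[\sum_{n=1}^h\Lambda_na_n\alpha_n\le|\Lambda_r|\,\alpha_r\left(-C^{-1}+h\eta C^2\right)=0.\]

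Next, let $\beta=e_{r-1}(\cN)$. For $n<r$ we have $\beta_n=e_n(\cN)-e_{n-1}(\cN)$, so $\beta_1+\cdots+\beta_{r-1}=\beta$. Suppose that $z\in\cM\setminus\cN$ has length $n\ge r$. Then $wz$ has an instance of $\pi$, and this instance uses at most $r-1$ entries of $z$ because $z$ avoids $\tau$. Thus, some subsequence of $z$ of length $r-1$ is not in $\cN$, and $\beta_n\le\binom n{r-1}\beta\le C\beta$. As $\Lambda_n\ge\Lambda_{r-1}>0$ for $n<r$ and $|\Lambda_n|\le\eta\Lambda_{r-1}$ for $n\ge r$, we obtain
\[\sum_{n=1}^h\Lambda_nb_n\beta_n\ge\Lambda_{r-1}\,\beta\left(C^{-1}-h\eta C^2\right)=0.\]
Together, the two estimates show that $Q_\cN(\lambda)\le Q_\cM(\lambda)$.

It remains to show that this bound is approached. Consider the words $w$ of length $m$ that have one entry in each interval $(\frac{i-1}m,\frac im)$ and that are decreasing if $\pi(1)<\pi(2)$ and increasing if $\pi(1)>\pi(2)$. These words form a set of positive measure. For such a $w$, an instance of $\pi$ in $wz$ cannot have its first two entries in $w$, so it yields an instance of $\tau$ in $z$. Hence $\cM\subseteq\cN$, and every $\beta_n$ is $0$.

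On the other hand, suppose that $z\approx\tau$ and that the entries of $z$ cut $(0,1)$ into intervals that are all longer than $2/m$. Each of these intervals contains an entry of $w$, so $wz$ contains $\pi$. Therefore $\alpha_r\to0$ as $m\to\infty$, uniformly in our choice of $w$. By \eqref{alphabound} and Lemma \ref{compare}, $Q_\cN(\lambda)\to Q_\cM(\lambda)$ uniformly as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tailthm}]
Suppose that $\pi\psim\pi'$, and let $\tau$ and $\tau'$ be the tails, of length $r=k-1$. Fix $h\ge r$. By Lemma \ref{law}, the right-hand side in Proposition \ref{extremal} is the same for $\pi$ and $\pi'$. The entire functions $Q_{\Av(\tau)}$ and $Q_{\Av(\tau')}$ thus agree on a nonempty open subset of $\mathbb R^h$, so they are equal. Since $h$ can be arbitrarily large, $\tau\psim\tau'$.
\end{proof}

\subsection{Recovering the first entry}
\label{first}
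\hspace*{\fill} \\
In this subsection we only use forests of depth at most $k$, in which every instance of a pattern of length $k$ is an entire root path. Classical and consecutive instances then coincide, and we can borrow two devices from the consecutive theory. The products of central binomial coefficients below appear as cluster numbers in \cite[Section 4.2]{R}, which builds on \cite{GP}. The idea of repeating a branch $N$ times and comparing the resulting functions of $N$ comes from \cite[Section 4.3]{R}.

\begin{defn}
Let $\pi$ have length $k$, and let $1\le j<k$. We write $p_j(\pi)$ and $q_j(\pi)$ for the numbers of entries among $\pi(j+1),\ldots,\pi(k)$ that are respectively less than and greater than $\pi(1)$. Removing $\pi(1),\ldots,\pi(j)$ from $[k]$ leaves $j+1$ possibly empty intervals. If their sizes are $g_0,\ldots,g_j$, we set $c_j(\pi)=\prod_{i=0}^j\binom{2g_i}{g_i}$.
\end{defn}

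The ratio $\binom{2g+2}{g+1}/\binom{2g}g=4-\frac2{g+1}$ is strictly increasing in $g$. Consequently, the sum $g+g'$ and the product $\binom{2g}g\binom{2g'}{g'}$ together determine the unordered pair $\{g,g'\}$.

\begin{lem}
\label{twopaths}
Suppose that $\pi\psim\pi'$ have length $k\ge2$, and let $1\le j<k$.
\begin{enumerate}
    \item[(i)] We have $c_j(\pi)=c_j(\pi')$. In particular, $\pi'(1)\in\{\pi(1),k+1-\pi(1)\}$.
    \item[(ii)] Suppose that $\pi(1)=\pi'(1)$ and that $p=\pi(1)-1$ and $q=k-\pi(1)$ are positive. If $p_j(\pi)=p_j(\pi')+1$, then $q\cdot p_j(\pi)=p\cdot q_j(\pi')$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p=\pi(1)-1$ and $q=k-\pi(1)$. In a path with $k$ vertices whose root has label $y$ and whose other labels are random, the probability that the labels form an instance of $\pi$ is $\phi(y)=y^p(1-y)^q/(p!\,q!)$. Let $\psi_j(y)$ be the corresponding probability that two such paths, sharing exactly their first $j$ vertices, both form instances of $\pi$. On this event, exactly $p+p_j(\pi)$ labels are less than $y$ and exactly $q+q_j(\pi)$ labels are greater. Thus
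\[\psi_j(y)=\kappa_j\,y^{p+p_j(\pi)}(1-y)^{q+q_j(\pi)}\]
for a constant $\kappa_j>0$. The relative order of all $2k-j$ labels is specified by shuffling the two paths within each interval cut out by the shared labels, so $\int_0^1\psi_j=c_j(\pi)/(2k-j)!$.

Now attach a Poisson forest with positive parameters $\lambda_2,\ldots,\lambda_k$ below a root labeled $y$, and let $\Lambda=\lambda_2\cdots\lambda_k$. The expected number of root paths with $k$ vertices in the resulting tree is $\Lambda$. The expected number of unordered pairs of them that share exactly $j$ vertices is $\frac12\Lambda\lambda_{j+1}\cdots\lambda_k$. If $\lambda_k\to0$ with the other parameters fixed, the expected number of triples is $O(\lambda_k^3)$. By \eqref{bonf}, uniformly in $y$,
\[D_{\Av(\pi)_y}(\lambda_2,\ldots,\lambda_k)=\Lambda\Bigl(\phi(y)-\frac12\sum_{j=1}^{k-1}\lambda_{j+1}\cdots\lambda_k\,\psi_j(y)+O(\lambda_k^2)\Bigr).\]
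For every $N\ge1$, it follows that
\[\Lambda^{-N}\int_0^1D_{\Av(\pi)_y}^N\,dy=\int_0^1\phi^N-\frac N2\sum_{j=1}^{k-1}\lambda_{j+1}\cdots\lambda_k\int_0^1\phi^{N-1}\psi_j+O(\lambda_k^2).\]
By Lemma \ref{law}, the left-hand side is the same for $\pi$ and $\pi'$. The monomials $\lambda_{j+1}\cdots\lambda_k$ are distinct, so each integral $\int_0^1\phi^{N-1}\psi_j$ is the same for $\pi$ and $\pi'$.

Taking $N=1$ gives $c_j(\pi)=c_j(\pi')$. Since $c_1(\pi)=\binom{2p}p\binom{2q}q$ determines $\{p,q\}$, part (i) follows.

In part (ii), the function $\phi$ is the same for both patterns. Write $a=p_j(\pi)$ and $b=q_j(\pi')$, so that $p_j(\pi')=a-1$ and $q_j(\pi)=b-1$. We conclude that the ratio of beta integrals
\[\frac{\int_0^1y^{Np+a}(1-y)^{Nq+b-1}\,dy}{\int_0^1y^{Np+a-1}(1-y)^{Nq+b}\,dy}=\frac{Np+a}{Nq+b}\]
does not depend on $N$. This forces $qa=pb$.
\end{proof}

\begin{prop}
\label{interior}
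Suppose that $\pi\psim\pi'$ have length $k$ and the same tail. If $1<\pi(1)<k$, then $\pi=\pi'$.
\end{prop}

\begin{proof}
Let $\tau$ be the common tail, and suppose that $\pi(1)\ne\pi'(1)$. By Lemma \ref{twopaths}(i) and symmetry, we may assume that $\pi(1)=p+1$ and $\pi'(1)=q+1$, where $1\le p<q$ and $p+q=k-1$.

We first show that $v=\tau(1)$ satisfies $p<v\le q$, using $c_2(\pi)=c_2(\pi')$. If $v\le p$, then the interval sizes defining $c_2$ are $v-1,p-v,q$ for $\pi$ and $v-1,q-v,p$ for $\pi'$. Hence $\{p-v,q\}=\{q-v,p\}$, which is impossible since $q$ exceeds both $q-v$ and $p$. If $v>q$, then the sizes are $p,v-1-p,k-1-v$ for $\pi$ and $q,v-1-q,k-1-v$ for $\pi'$. Hence $p=v-1-q$, so $v=k$, which is also impossible.

Now let $\rho$ be the complement of $\pi'$, so that $\rho\psim\pi$ and $\rho(1)=\pi(1)$. For $i\ge2$, we have $\pi(i)<\pi(1)$ if and only if $\tau(i-1)\le p$, and $\rho(i)<\rho(1)$ if and only if $\tau(i-1)>q$. No index satisfies both conditions, so there are $2p\ge2$ indices that satisfy one of them, and $2$ is not such an index. The first such index $j$ therefore has $3\le j\le k-1$. One of $\pi$ and $\rho$ has $p_j=p$, and the other has $p_j=p-1$ and $q_j=q-j+2$. Lemma \ref{twopaths}(ii) gives $qp=p(q-j+2)$, so $j=2$, a contradiction.
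\end{proof}

\subsection{Patterns that begin with their largest entry}
\label{largest}
\hspace*{\fill} \\
We now exclude two families of potential equivalences between patterns beginning with $k$. For these we use deeper forests. We write $k\tau$ for the pattern with first entry $k$ and tail $\tau$. The first step is to show that we may fix the label of the root.

\begin{lem}
\label{fixroot}
Suppose that $\pi\psim\pi'$ have length $k\ge2$ and that $\pi(1)=\pi'(1)=k$. Then $\Av(\pi)_s\psim\Av(\pi')_s$ for every $s\in(0,1)$.
\end{lem}

\begin{proof}
A word is in $\Av(\pi)_s$ if and only if it avoids $\pi$ and its entries less than $s$ avoid the tail of $\pi$. Thus $P_{\Av(\pi)_s}(\Gamma)$ is a continuous nonincreasing function of $s$ for each $\Gamma$. For fixed positive $\lambda_1,\ldots,\lambda_h$, the same is then true of $Q_{\Av(\pi)_s}(\lambda)$, and likewise of $Q_{\Av(\pi')_s}(\lambda)$. By Lemma \ref{law}, these two functions have the same distribution when $s$ is uniform. A continuous nonincreasing function on $(0,1)$ is determined by its distribution, so they agree for every $s$. The equality extends from positive $\lambda$ to all $\lambda$ by analyticity.
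\end{proof}

For the first family, the instances that begin at a fixed entry can be matched by a reflection. The two patterns are distinguished by the way in which these instances interact with one that begins later.

\begin{prop}
\label{flip}
If $k\ge4$ and $\tau$ has length $k-1$, then $k\tau$ and $k\overline\tau$ are not profile equivalent.
\end{prop}

\begin{proof}
Let $\pi=k\tau$ and $\pi'=k\overline\tau$, and suppose that $\pi\psim\pi'$. By symmetry, we may assume that $\tau(1)>\tau(2)$. Then $\pi$ begins with an instance of $321$ and $\pi'$ begins with an instance of $312$. Let $v=\tau(1)$, so that $2\le v\le k-1$, $\pi(2)=v$, and $\pi'(2)=k-v$.

Fix $s\in(0,1)$, and let $t,z_1,\ldots,z_k$ be independent and uniform. Write $z=z_1\cdots z_k$, $u=stz$, and $w=stz_1z_2$. Let $A$ be the event that $w$ avoids $321$, and let $A'$ be the event that $w$ avoids $312$. Then $e_{k-3}(\Av(\pi)_w)=0$ exactly on $A$, since $k-3$ further entries can complete an instance of $\pi$ with positive probability exactly when $w$ contains $321$.

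We apply Lemma \ref{extract}(i) to $\Av(\pi)_w$ with $h=k-2$. The resulting limit is $e_{k-2}(\Av(\pi)_w)$ on $A$ and $\infty$ elsewhere. By Lemmas \ref{fixroot} and \ref{law}, it has the same distribution as the analogous limit for $\pi'$. Taking expectations over the events on which the limits are finite, we get
\begin{equation}
\label{flipeq}
\Prob(A\text{ and }u\text{ contains }\pi)=\Prob(A'\text{ and }u\text{ contains }\pi').
\end{equation}

Let $\mu=\max(s,t)$, and let $u^-$ be the subsequence of $u$ consisting of the entries that come after $\mu$ and are less than $\mu$. Each of $\pi$, $\pi'$, $321$, and $312$ starts with its maximum. If an instance of one of them begins at $s$ or $t$, then its first entry can therefore be taken to be $\mu$. Let $B$ and $B'$ be the events that $u^-$ contains $\tau$ and $\overline\tau$, respectively. Then $u$ contains $\pi$ if and only if $B$ holds or $z\approx\pi$, and similarly for $\pi'$. Furthermore, $A$ says that those of $t,z_1,z_2$ that belong to $u^-$ are increasing, and $A'$ says that they are decreasing.

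Replacing each entry $y$ of $u^-$ by $\mu-y$ is a measure-preserving involution that maps $A\cap B$ onto $A'\cap B'$. Subtracting the probabilities of these events from \eqref{flipeq} leaves
\begin{equation}
\label{flipeq2}
\Prob(A\setminus B\text{ and }z\approx\pi)=\Prob(A'\setminus B'\text{ and }z\approx\pi').
\end{equation}

Let $i$ be the number of entries of $z$ less than $\mu$. If $z\approx\pi$ and $i\ge k-1$, then $B$ holds, and similarly for $\pi'$. So only $i\le k-2$ contributes to \eqref{flipeq2}, and in this range the largest entry $z_1$ of $z$ is not in $u^-$. If also $t>s$, then $A\setminus B$ and $A'\setminus B'$ hold automatically. The relative order of $z$ is independent of $t$ and of the set of entries of $z$, so the case $t>s$ contributes equally to both sides.

Now suppose that $t<s$, and let $j$ be the number of entries of $z$ less than $t$. For each pair $(i,j)$ with $0\le j\le i\le k-2$, the event that $t<s$, $z\approx\pi$, and this pair occurs has probability
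\[\frac{s^{i+1}(1-s)^{k-i}}{(i+1)!\,(k-i)!},\]
and it determines the relative order of $u$. Let $d_i$ be the number of $j\in\{0,\ldots,i\}$ for which $A$ fails or $B$ holds on this event, and define $d_i'$ in the same way for $\pi'$. The displayed functions of $s$ are linearly independent, and \eqref{flipeq2} holds for all $s$. Hence $d_i=d_i'$ for all $i\le k-2$.

When $z\approx\pi$, the event $A$ fails exactly when $z_2<t$, that is, when $j\ge v$. When $z\approx\pi'$, the event $A'$ fails exactly when $t<z_2<s$, that is, when $j<k-v\le i$. For $i=k-3$, the word $u^-$ has length $k-2$, so $B$ and $B'$ cannot hold. Therefore
\[d_{k-3}=\max(k-2-v,0),\qquad d'_{k-3}=\begin{cases}k-v&\text{if }v\ge3,\\0&\text{if }v=2.\end{cases}\]
These are equal only if $v=2$ and $k=4$, in which case $\pi=4213$ and $\pi'=4231$. In this last case we take $i=2$. For $\pi$, the word $u^-=tz_2z_3$ ends with a descent, so it is not an instance of $213$ and $d_2=1$. For $\pi'$, the event $A'$ fails for $j=0$ and $j=1$, so $d_2'\ge2$. This is a contradiction.
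\end{proof}

For the second family, we use high moments to push the middle entries of an instance toward $0$, where they cannot take part in any unintended instance.

\begin{prop}
\label{badtwist}
Let $\pi$ be a pattern of length $k\ge4$ that begins with $k$ and ends with $k-2,k-1$. Then $\pi$ and $\widetilde\pi$ are not profile equivalent.
\end{prop}

\begin{proof}
Suppose that $\pi\psim\widetilde\pi$. Let $\sigma=\pi(2)\cdots\pi(k-2)$, which is a permutation of $[k-3]$. Fix $s=\frac12$, let $W$ be a random word of length $k-3$, and set $\cN=\Av(\pi)_{sW}$ and $\cN'=\Av(\widetilde\pi)_{sW}$. Both languages contain every word of length $1$, and $e_2(\cN)=e_2(\cN')=V$, where
\[V=\begin{cases}\frac12(s-\max W)^2&\text{if }W\approx\sigma\text{ and }\max W<s,\\0&\text{otherwise.}\end{cases}\]
By Lemmas \ref{fixroot} and \ref{law}, we have $\E D_\cN^N=\E D_{\cN'}^N$ as power series in $\lambda_1,\ldots,\lambda_k$ for every $N\ge1$. Comparing the coefficients in Lemma \ref{extract}(ii) and summing over $3\le n\le k$ gives
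\begin{equation}
\label{tilt}
\E\left[V^{N-1}e_k(\cN)\right]=\E\left[V^{N-1}e_k(\cN')\right].
\end{equation}

Suppose that $V>0$, and let $z$ be a word of length $k$ whose entries all exceed $\max W$. An instance of $\pi$ in $sWz$ cannot begin in $W$, since it would then lie entirely in $W$. If it begins at $s$, then its last two entries form an increasing pair of entries of $z$ less than $s$. Conversely, any such pair completes $sW$ to an instance of $\pi$. Hence $z\notin\cN$ if and only if $z$ has such a pair or $z\approx\pi$. For a random word $z$ of length $k$, it follows that $|e_k(\cN)-\theta|\le k\max W$, where
\[\theta=\Prob(z\text{ has an increasing pair of entries less than }s,\text{ or }z\approx\pi).\]
In the same way, $|e_k(\cN')-\theta'|\le k\max W$, where
\[\theta'=\Prob(z\text{ has a decreasing pair of entries less than }s,\text{ or }z\approx\widetilde\pi).\]
For every $\delta>0$, the probability measure with density $V^{N-1}/\E V^{N-1}$ gives mass tending to $1$ to the event that $V>0$ and $\max W<\delta$. Dividing \eqref{tilt} by $\E V^{N-1}$ and letting $N\to\infty$, we obtain $\theta=\theta'$.

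An increasing pair below $s$ is as likely to exist as a decreasing one, so
\begin{multline*}
\Prob(z\approx\pi\text{ and the entries of }z\text{ less than }s\text{ decrease})\\
=\Prob(z\approx\widetilde\pi\text{ and the entries of }z\text{ less than }s\text{ increase}).
\end{multline*}
Let $\ell$ be the largest integer such that $1,\ldots,\ell$ appear in decreasing order in $\pi$, and let $\ell'$ be the largest integer such that $1,\ldots,\ell'$ appear in increasing order in $\widetilde\pi$. The two sides above are $\Prob(X\le\ell)/k!$ and $\Prob(X\le\ell')/k!$, where $X$ is binomial with parameters $k$ and $\frac12$. Thus $\ell=\ell'$. However, $1$ and $2$ appear in the same order in $\pi$ and $\widetilde\pi$ because $k\ge4$. Exactly one of $\ell$ and $\ell'$ is then equal to $1$, a contradiction.
\end{proof}

\subsection{Completing the classification}
\label{finish}
\hspace*{\fill} \\
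We now combine the results of the previous three subsections.

\begin{proof}[Proof of Theorem \ref{main}]
Condition (iii) implies (i) by complementation and Theorem \ref{gptwist}, since the twist of a pattern of length $2$ is its complement. We saw in Section \ref{def} that (i) implies (ii). We prove that (ii) implies (iii) by induction on the common length $k$ of $\pi$ and $\pi'$.

There is nothing to prove for $k\le2$. For $k=3$, the classes under (iii) are $\{123,132,312,321\}$ and $\{213,231\}$, and these are separated by Lemma \ref{twopaths}(i).

Let $k\ge4$, and let $\tau$ and $\tau'$ be the tails of $\pi$ and $\pi'$. By Theorem \ref{tailthm} and the inductive hypothesis, $\tau$ and $\tau'$ satisfy (iii). We are free to complement either of $\pi$ and $\pi'$. We may thus assume that $\tau'=\tau$, or that $\tau'=\widetilde\tau$ and $\tau$ ends with its two largest entries.

Suppose first that $\tau'=\tau$. We claim that $\pi=\pi'$. Otherwise, Proposition \ref{interior} and Lemma \ref{twopaths}(i) show that one of the patterns begins with $k$ and the other begins with $1$. The former is $k\tau$ and the complement of the latter is $k\overline\tau$, which contradicts Proposition \ref{flip}.

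Suppose next that $\tau'=\widetilde\tau$ and that $\tau$ ends with its two largest entries. If $\pi(1)\le k-2$, then $\pi$ is twistable, so $\widetilde\pi\psim\pi\psim\pi'$. Since $\widetilde\pi$ and $\pi'$ have the same tail, the previous case gives $\pi'=\widetilde\pi$. The same argument applies if $\pi'(1)\le k-2$.

We are left with $\pi(1),\pi'(1)\ge k-1$, and we show that this cannot occur. As $2k-2>k+1$, Lemma \ref{twopaths}(i) gives $\pi(1)=\pi'(1)$, so $\pi'=\widetilde\pi$. The value $\pi(1)=k$ is excluded by Proposition \ref{badtwist}. If $\pi(1)=k-1$, then one of the patterns ends with $k-2$ and has $p_{k-1}=1$, while the other ends with $k$ and has $p_{k-1}=0$ and $q_{k-1}=1$. Lemma \ref{twopaths}(ii), with $p=k-2$ and $q=1$, then gives $1=k-2$, contrary to $k\ge4$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{count}]
There are $4(k-2)!$ twistable patterns of length $k\ge3$. Twisting preserves the set of the last two entries of such a pattern and complementing changes it, so these patterns form $(k-2)!$ classes of size four. The remaining $k!-4(k-2)!$ patterns form classes of size two, for a total of $k!/2-(k-2)!$ classes.
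\end{proof}

\section{Forest-Wilf Equivalence Without Wilf Equivalence}
\label{nowilf}

Throughout this section, $S$ and $S'$ are the sets in Theorem \ref{counter}. In Subsection \ref{finite}, we compute the generating functions of the forests that avoid them. In Subsection \ref{infinite}, we use these sets to build the example for Theorem \ref{growth}.

\subsection{Two finite classes of permutations}
\label{finite}
\hspace*{\fill} \\
Only finitely many permutations avoid $S$ or $S'$, and we begin by listing them.

\begin{lem}
\label{lists}
The nonempty permutations avoiding $S$ are
\[1,\quad12,\ 21,\quad132,\ 231,\ 312,\ 321,\quad3421,\ 4132,\ 4231,\]
and the nonempty permutations avoiding $S'$ are
\[1,\quad12,\ 21,\quad123,\ 132,\ 231,\ 312,\quad1243,\ 1342.\]
\end{lem}

\begin{proof}
The lists are clear up to length $3$. The permutations of length $4$ avoiding $\{123,213\}$ are $1432$, $2431$, $3412$, $3421$, $4132$, $4231$, $4312$, and $4321$. Those avoiding $\{213,321\}$ are $1234$, $1243$, $1342$, $1423$, $2341$, $3412$, and $4123$. Removing the elements of $S$ and $S'$ gives the lists in length $4$.

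In an avoiding permutation of length $5$, the first four entries and the last four entries would form listed patterns that agree on their three common entries. For $S$, the only such choice is $4231$ followed by $3421$. This gives $53421$, which contains $4321$. For $S'$ there is no such choice, since both listed patterns begin with an instance of $123$ and neither ends with one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
By Lemma \ref{lists}, three permutations of length $4$ avoid $S$ and two avoid $S'$, so the sets are not Wilf equivalent.

To count forests, fix $x>0$, set every $x_i$ equal to $x$ in \eqref{Frec}, and rescale the labels to lie in $(0,x)$. The value of $h\ge4$ is immaterial by Lemma \ref{lists}. We obtain numbers $G_w$, indexed by sequences $w$ of distinct labels, such that
\[G_w=\exp\left(\int_0^xG_{wy}\,dy\right)\]
if $w$ avoids $S$ and $G_w=0$ otherwise. The value at the empty sequence is $\sum_nf_n(S)x^n/n!$. Note that $G_w=1$ if $w$ avoids $S$ but has no avoiding extension. Define $G'_w$ in the same way for $S'$. We denote the first three labels of a path by $b,y,z$, and we set $a=x-b$.

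We start with $S$. If $y>b$, then either $b<z<y$, in which case the path cannot be extended, or $z<b$, in which case it extends to $3421$ by any label less than $z$. Thus
\[G_{by}=\exp\left(y-b+\int_0^be^z\,dz\right)=\exp\left(y-b+e^b-1\right)\qquad(y>b).\]
If $y<b$, then either $z<y$, in which case the path cannot be extended, or $y<z<b$, in which case it extends to $4132$ or $4231$ by any label less than $z$. Thus
\[G_{by}=\exp\left(y+\int_y^be^z\,dz\right)=\exp\left(y+e^b-e^y\right)\qquad(y<b).\]
The last expression is the derivative of $-\exp(e^b-e^y)$ with respect to $y$. Integrating over $y$ gives
\[\log G_b=(e^a-1)\exp(e^b-1)+\exp(e^b-1)-1=\exp(a+e^b-1)-1.\]

Now consider $S'$. If $y>b$, then either $z<y$, in which case the path is an instance of $132$ or $231$ and cannot be extended, or $z>y$, in which case it extends to $1243$ or $1342$ by any label between $b$ and $z$. Thus
\[G'_{by}=\exp\left(y+\int_y^xe^{z-b}\,dz\right)=\exp\left(y+e^a-e^{y-b}\right)\qquad(y>b).\]
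If $y<b$, then we need $y<z<b$ and the path cannot be extended, so $G'_{by}=e^{b-y}$. Integrating over $y$ gives
\[\log G'_b=e^b\left(\exp(e^a-1)-1\right)+e^b-1=\exp(b+e^a-1)-1.\]

The two formulas differ only by the exchange of $a$ and $b$, so $G'_b=G_{x-b}$. Therefore
\[\sum_{n\ge0}f_n(S)\frac{x^n}{n!}=\exp\left(\int_0^x\exp\left(e^{x-b+e^b-1}-1\right)db\right)=\sum_{n\ge0}f_n(S')\frac{x^n}{n!}\]
for all $x>0$, and $S$ and $S'$ are forest-Wilf equivalent.
\end{proof}

\begin{exmp}
The exchange between depths is already visible among trees on $[4]$, whose shapes are determined by their profiles. The avoiding trees are counted below.
\[
\begin{array}{c|cccc|c}
\text{profile}&(1,3)&(1,2,1)&(1,1,2)&(1,1,1,1)&\text{total}\\\hline
S&4&16&6&3&29\\
S'&4&16&7&2&29
\end{array}
\]
\end{exmp}

\subsection{Equivalent sets with different Stanley-Wilf limits}
\label{infinite}
\hspace*{\fill} \\
For a pattern $\sigma$, let $1\oplus\sigma$ be the pattern with first entry $1$ and tail $\sigma$. For a set $U$ of patterns with $213\in U$, define
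\[U^+=\{213\}\cup\{1\oplus\sigma:\sigma\in U\}.\]
The following lemma is based on the decomposition of $213$-avoiding trees in \cite[Section 3.2]{GP}.

\begin{lem}
\label{lift}
The sequence $(f_n(U^+))_{n\ge0}$ is determined by the sequence $(f_n(U))_{n\ge0}$. Moreover, if $R(x)$ is the ordinary generating function of the permutations avoiding $U$, including the empty permutation, then that of the permutations avoiding $U^+$ is $1/(1-xR(x))$.
\end{lem}

\begin{proof}
A sequence of distinct numbers that begins with $i$ and avoids $213$ has the form $iuv$, where the entries of $u$ are greater than $i$ and the entries of $v$ are less than $i$. Conversely, consider any sequence of this form. Every pattern in $U^+$ has its first entry less than its last entry, so any instance of it lies within $iu$ or within $v$. Since $213\in U$, the sequence $iu$ avoids $U^+$ if and only if $u$ avoids $U$. Hence $iuv$ avoids $U^+$ if and only if $u$ avoids $U$ and $v$ avoids $U^+$. The generating function $R^+$ of the permutations avoiding $U^+$ thus satisfies $R^+=1+xRR^+$, which proves the second claim.

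We apply the same description to every root path of a tree on $[n]$ with root label $i$. Such a tree avoids $U^+$ exactly when it is built in two steps. First, a forest on $\{i+1,\ldots,n\}$ avoiding $U$ is attached below the root. Then, each component of a forest on $[i-1]$ avoiding $U^+$ is attached below one of the $n-i+1$ vertices already present. Writing $T(x)=\sum_mt_m(U^+)x^m/m!$, we get
\[t_n(U^+)=\sum_{i=1}^nf_{n-i}(U)\,(i-1)!\,[x^{i-1}]\,e^{(n-i+1)T(x)}.\]
The right-hand side involves $t_m(U^+)$ only for $m<n$. The numbers $f_n(U)$ therefore determine $T$, and with it $e^{T(x)}=\sum_nf_n(U^+)x^n/n!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{growth}]
Both $S$ and $S'$ contain $213$. By Theorem \ref{counter} and Lemma \ref{lift}, the sets $S^+$ and $(S')^+$ are forest-Wilf equivalent, and their patterns have length at most $5$. By Lemmas \ref{lists} and \ref{lift}, the permutations avoiding them have generating functions
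\[\frac1{1-x-x^2-2x^3-4x^4-3x^5}\qquad\text{and}\qquad\frac1{1-x-x^2-2x^3-4x^4-2x^5}.\]
Each denominator has a unique positive root. This root is simple, and by the triangle inequality every other root has larger modulus. The Stanley-Wilf limits thus exist and are the reciprocals of the positive roots. The first denominator is less than the second for all $x>0$, so the two limits are different. They are approximately $2.28$ and $2.26$.
\end{proof}

\end{document}
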